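# Rigid curves on Calabi–Yau complete intersection threefolds: the asymptotically sharp range of genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a general Calabi–Yau complete intersection threefold of degree $\delta$, of any of the five types, and put $\kappa=\sqrt{8/(9\delta)}$. We show that $X$ contains smooth rigid curves of degree $e$ and of every genus from $0$ to $\kappa e^{3/2}-O(e)$. It contains none of genus greater than $\kappa e^{3/2}+e+1$.

## Introduction

### Setup

A smooth connected curve $C$ on a threefold $X$ is *rigid* if its normal bundle $N$ has $H^0(N)=0$. When $K_X$ is trivial we have $\chi(N)=0$, so a dimension count puts no restriction on the degree $e$ and genus $g$ of a rigid curve. We ask which pairs $(e,g)$ actually occur on a general Calabi–Yau complete intersection threefold. These threefolds have type $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$, and degree $\delta=5,8,9,12$ or $16$ respectively.

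### Known results

Rigid rational curves exist in every degree, by work of Clemens [2], Katz [8], Oguiso [12] and Ekedahl–Johnsen–Sommervoll [3]. Correcting and extending work of Kley [9], Knutsen [10] obtained rigid curves of all large degrees for $g\le 22,15,7,10,3$ in the five types. Yu added finitely many pairs [15] and excluded some on the quintic [16]. Zahariuc [17] constructed isolated maps of any genus to the quintic.

The closest earlier result is Theorem 1 of Ran [13]. For threefolds it gives rigid curves of any genus $g\geq1$ on the types $(5)$ and $(2,4)$, provided $e\ge 24(g+1)+1$. Thus the genus is at most linear in the degree. By contrast, the Castelnuovo bound for arbitrary curves is quadratic (see [11]).

### New results

We treat all five types and determine the range of genera up to an error $O(e)$.

**Theorem 1.** *Fix one of the five types, of degree $\delta$, and let $\kappa=\sqrt{8/(9\delta)}$.*

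*(i) There is a constant $c$ such that, for all integers $g\ge0$ and*
$$e\ \ge\ (g/\kappa)^{2/3}+c\,(g^{1/3}+1),$$
*a general $X$ of this type contains a smooth connected rigid curve of degree $e$ and genus $g$.*

*(ii) Every smooth connected rigid curve on a smooth $X$ of this type satisfies*
$$g\ \le\ \kappa e^{3/2}+e+1 .$$

**Corollary 2.** *There is a constant $c'$ such that a very general $X$ contains smooth rigid curves of degree $e$ and genus $g$ whenever $0\le g\le\kappa e^{3/2}-c'e$. The largest genus of a smooth rigid curve of degree $e$ on $X$ is $\kappa e^{3/2}+O(e)$.*

We do not compute $c$, so for small $g$ the explicit bounds of [10] and [13] may be better. We do not consider the higher-dimensional cases of [13], and our proof does not use that paper's results.

### Methods

Following Clemens, we construct a curve on a singular threefold $X_0$ and then deform $X_0$. The bulk of the curve is a star configuration (cf. [5]), the union of the pairwise intersections of $k$ surfaces. It has the extremal ratio of genus to degree, but it has on the order of $k^2$ moduli. Adding a suitable curve on each surface leaves only $O(k)$ moduli (§4). We remove these by tying the star to a long chain of conics (§3). The chain is designed so that widely spaced links behave like independent general conics (§5). Each triple point of the star can then be either smoothed or pulled apart, which produces the intermediate genera.

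The description of normal sheaves at nodes is that of Hartshorne–Hirschowitz [7]. Lemma 4 is an analogue of the principle of virtual work in statics. The count in (ii) is modelled on the Range A bound for space curves [6]. For $\delta=1$ the constant $\kappa$ appears in work of Ellingsrud–Hirschowitz [4] on space curves with $H^0(N(-2))=0$.

### Notation and conventions

The ground field is $\mathbb C$. The ambient projective space of the threefolds is $\mathbb P$, with hyperplane class $H$. For a possibly singular threefold $X_0$ of the given type, $U$ denotes its smooth locus and $\Omega$ the Poincaré residue 3-form on $U$. Let $V$ be the space of tuples of forms having the degrees of the equations of $X_0$. For $F\in V$, adding $\epsilon F$ to these equations gives a first-order deformation $X_F$.

## 1. Curves with nodes and triple points

A *configuration* is a map from a reduced projective curve $C$ to $U$ which, analytically near each point of $C$, is an embedding onto one, two or three coordinate axes. Its normal sheaf $N_C=\mathcal Hom(I/I^2,\mathcal O_C)$ is defined using these local embeddings. A *lifting along $F$* is a first-order deformation of $C$ with a map to $X_F$. Locally, liftings exist and form a torsor under $N_C$.

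If two branches through a point $p$ carry regular normal fields, their *gap* is the difference of the two values in the one-dimensional space $T_pU/(\text{sum of the tangent lines})$. In local coordinates on $X_F$, a lifting is given by a normal field on each branch, as follows.

* **Nodes.** The liftings of $z=xy=0$ are $z=\epsilon\varphi$, $xy=\epsilon\psi$. So the two fields have at most simple poles, each directed along the other branch, with the same residue $s=\psi(0)$. Their $z$-components agree at the origin. There are no other conditions. We call $s$ the *smoothing parameter*.

* **Triple points.** Here $I=(xy,yz,zx)$. The relations $z\cdot xy=x\cdot yz=y\cdot zx$ say exactly that a homomorphism $I\to\mathcal O_C$ sends $xy$ to a function vanishing on the $z$-axis, and likewise for the other generators. So liftings correspond to *arbitrary regular* fields on the three branches. The versal deformation is
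$$\operatorname{rank}\begin{pmatrix}x&y+s_2&s_3\\ s_1&y&z\end{pmatrix}\le1 .$$
Its fibres with $s_1s_2s_3\neq0$ are smooth. To first order the $s_i$ are, up to sign, the three gaps.

The normal bundle of each normalized component has $\chi=0$. It follows that $\chi(N_C)=0$. If $H^0(N_C)=0$, there is therefore a unique lifting along each $F$, and it depends linearly on $F$.

**Lemma 3.** *Let $C$ be a connected configuration with $H^0(N_C)=0$, obtained from an embedded configuration $\bar C$ by normalizing some triple points. Suppose that each smoothing parameter at a node, and each gap at a triple point of $\bar C$, is a nonzero function of $F$. Then a general $X$ contains a smooth connected rigid curve of degree $\deg C$ and genus $p_a(C)$.*

*Proof.* Choose $F$ at which none of these linear functions vanishes. By Hilbert–Burch there are no local obstructions, and $H^1(N_C)=0$. So the lifting extends over $\mathbb C[[\epsilon]]$, and it is algebraic by Grothendieck's existence theorem.

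By the local descriptions, the generic fibre is smooth and its map to the threefold is unramified. Two branches at a normalized triple point become disjoint, because they pass each other at distance $\epsilon\cdot\mathrm{gap}+O(\epsilon^2)$. Hence the generic fibre is embedded. It has $H^0(N)=H^1(N)=0$, so the relative Hilbert scheme is étale there over the space of equations. ∎

A *meromorphic lifting* $\xi$ is a lifting over the complement of finitely many smooth points of $C$. These always exist, and they have well-defined polar parts in $N_C$. For $\sigma\in H^0(N_C)$ put
$$\lambda_C(F)(\sigma)=\sum\operatorname{Res}\Omega(\xi,\sigma,\cdot),$$
where the sum is over the poles of $\xi$ at smooth points. This is independent of $\xi$ by the residue theorem. Indeed, for local sections $\sigma',\sigma$ of $N_C$, the form $\Omega(\sigma',\sigma,\cdot)$ has opposite residues on the two branches of a node and is regular at a triple point.

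If $C$ is smooth, $\lambda_C(F)$ is the obstruction to lifting $C$, viewed in $H^1(N_C)\cong H^0(N_C)^*$. In that case, by Serre duality, any polar parts with residue sum $\lambda_C(F)$ come from a meromorphic lifting.

**Lemma 4.** *Let $C$ be obtained from configurations $C_i$ by joining pairs of smooth points into new nodes $p$. Suppose that the map $\bigoplus_iH^0(N_{C_i})\to\bigoplus_p\mathbb C$ given by the gaps is bijective. Let $\sigma^p$ be the element with gap $1$ at $p$ and $0$ at the other new nodes. Then $H^0(N_C)=0$, and the smoothing parameter $s_p(F)$ is a nonzero multiple of $\sum_i\lambda_{C_i}(F)(\sigma^p)$.*

*Proof.* A lifting of $C$ restricts to meromorphic liftings of the $C_i$. Adding the residues on the two branches at each $p$ gives
$$\sum_i\lambda_{C_i}(F)(\sigma)=\sum_p c_p\,s_p\,\mathrm{gap}_p(\sigma)$$
for all $\sigma$, with constants $c_p\ne0$. This proves the formula for $s_p$. For $F=0$ it shows that all $s_p$ vanish. A section of $N_C$ is then an element of $\bigoplus H^0(N_{C_i})$ with zero gaps, so it is zero. ∎

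## 2. A singular threefold

### A cycle of del Pezzo surfaces

Let $(n,r)$ be $(4,3)$, $(5,3)$ or $(6,4)$, and take general points $P_i,O_i\in\mathbb P^n$ for $i\in\mathbb Z/r$. Let $C_i$ be a general conic in the plane $P_iO_iP_{i+1}$ that passes through $P_i$ and $P_{i+1}$ and is tangent to $P_iO_i$ at $P_i$. Put $\Lambda=\bigcup C_i$. Let $x_i$ be a general linear form vanishing at all $P_j,O_j$ with $j\ne i-1$.

Let $Y\supset\Lambda$ be a general cubic $\{w=0\}$ if $n=4$, and a general intersection of two quadrics $\{q=q'=0\}$ otherwise. Put
$$\Sigma_i=Y\cap\{x_i=0\}\quad(r=3),\qquad \Sigma_i=Y\cap\{x_{i-1}=x_i=0\}\quad(r=4),$$
and $T=\bigcup\Sigma_i$. Then $C_i\subset\Sigma_i$.

**Lemma 5.** *$Y$ is smooth, and the $x_i$ cut a simple normal crossing divisor on it.*

*Proof.* We first check that $\Lambda$ is cut out as a scheme by forms of the relevant degree.

For $n=4$, products of three linear forms cut out the union of the three planes. Products of linear forms vanishing on two of the planes span, on the third, all conics through its two vertices $P_i$. This proves the claim.

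For $n=5,6$, let $W$ be the span of $C_0\cup C_1$ and $W'$ the span of the rest of $\Lambda$. Quadrics cut out $W\cup W'$, and they cut out each of the two parts of $\Lambda$ in its span. In either span, the quadrics through that part restrict onto all quadrics on $W\cap W'$ through $P_0$ and $P_2$; for a part with two conics, products of linear forms already do so. Hence each of these quadrics extends to one containing $\Lambda$. This proves the claim away from $P_0,P_2$, and symmetry gives the rest.

Away from $\Lambda$ the lemma now follows from Bertini. Within the linear span of $\Sigma_i$, our forms generate the conormal bundle of $C_i$, except at $P_{i+1}$, where they span a subspace of corank one. The rank of this bundle exceeds the number of equations by one. So $\Sigma_i$, and hence $Y$, is smooth along $C_i$. Finally, every point of $\Lambda$ lying on a further hyperplane is a point of some $C_i\cap\{x_{i+1}=0\}$, and this intersection is transverse. ∎

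Thus $\Sigma_i$ is a smooth del Pezzo surface of degree 3 or 4, and $C_i$ is the fibre over $0$ of a conic bundle $\psi_i:\Sigma_i\to\mathbb P^1$. At $P_{i+1}$, the curve $\Sigma_i\cap\Sigma_{i+1}$ is transverse to $C_i$ and simply tangent to $C_{i+1}$. Near that point we therefore have, on this curve,
$$\psi_{i+1}=\phi_i(\psi_i),\qquad\text{where }\phi_i\text{ vanishes to order 2 at }0.\tag{1}$$

### The threefold

Define $X_0\supset T$ by the following table. Here $z=(z_1,z_2)$ is a pair of linear forms on $\mathbb P$, and $y$ is a new coordinate.

| type | $n$ | equations | $\gamma$ |
|---|---|---|---|
| $(5)$ | 4 | $x_0x_1x_2a=z_1z_2w$ | $a$, quadratic |
| $(2,4)$ | 5 | $q'=0,\ \ x_0x_1x_2a=z_1z_2q$ | $a$, linear |
| $(3,3)$ | 4 | $w=yh,\ \ x_0x_1x_2=z_1z_2y$ | $h$, quadratic |
| $(2,2,3)$ | 5 | $q=yh,\ \ q'=yh',\ \ x_0x_1x_2=z_1z_2y$ | $(h,h')$, linear |
| $(2,2,2,2)$ | 6 | $q=yh,\ \ q'=yh',\ \ x_1x_3=z_1y,\ \ x_2x_0=z_2y$ | $(h,h')$, linear |

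Write $G=w$ in the first row, $G=q$ in the second, and $G=y$, $a=1$ in the others. Let $M$ be the quadric $q'=0$ in type $(2,4)$, and $M=\mathbb P$ otherwise.

For general $(z,\gamma)$ the singular locus of $X_0$ is finite:

* If $r=3$, Lemma 5 and Bertini show that the factors in the last equation cut a normal crossing divisor on the smooth fourfold given by the other equations. The singular points are those where two factors on each side vanish.
* If $r=4$, Bertini applies where $y\ne0$. On $T$, the Jacobian criterion gives the points where $x_1=x_3=z_1=0$, or $x_0=x_2=z_2=0$, or all $x_i$ vanish.

Since $z_1/x_1$ equals $x_0x_2a/(z_2G)$, respectively $x_3/y$, and similarly for $z_2/x_2$, we obtain a morphism
$$\pi=(z_1/x_1,\ z_2/x_2):U\to B=\mathbb P^1\times\mathbb P^1 .$$
Its fibre over $b=(u,v)\in(\mathbb C^*)^2$ is $E_b\cap U$. Here $E_b$ is defined by $z_1=ux_1$, $z_2=vx_2$, the equations not involving $z$, and
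$$x_0a=uvG\quad(r=3),\qquad x_3=uy,\ \ x_0=vy\quad(r=4).$$
So $E_b$ is a plane cubic or a $(2,2)$ curve in a $\mathbb P^3$. Its span $\Pi_b$ does not depend on $\gamma$.

The $E_b$ have no base point, so the general one is a smooth elliptic curve $E\subset U$. It meets $T$ transversally in the 3 or 4 points of $\Sigma_0\cap\Pi_b$. As $E$ is projectively normal with $H^1(N_{E/\mathbb P})=0$,
$$\lambda_E:V\to H^0(N_E)^*\cong\mathbb C^2\quad\text{is surjective.}\tag{2}$$

**Lemma 6.** *For general $z$, the values of $\psi_0$ at any two points of $\Sigma_0\cap\Pi_b$ are algebraically independent functions of $b$.*

*Proof.* Suppose not, and let $\ell$ be a general fibre of $\psi_0$. Then either $\pi|_\ell$ is not birational, or $\pi(\ell)=\pi(\ell')$ for another general fibre $\ell'$. We may fix $\ell$ first and then take $z$ general.

The degree-two functions $z_1/x_1$ and $z_2/x_2$ define different involutions of $\ell$, which excludes the first case. In the second case, $z_2/x_2$ takes the same value at a point of $\ell\cap\{x_1=0\}$ and at a point of $\ell'\cap\{x_1=0\}$. For given $\ell'$ this is a nontrivial condition on $z_2$, and there is a similar condition on $z_1$. Since $\ell'$ depends on only one parameter, a general $z$ admits no such $\ell'$. ∎

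## 3. Lines, conics and chains of conics

**Lemma 7.** *Fix $d\in\{1,2\}$ and a general $z$. There is an irreducible family of triples $(\gamma,K,L)$, dominant and generically finite over the space of $\gamma$, whose general member has the following properties.*

1. *$K$ and $L$ are disjoint rigid smooth rational curves in $U$, of degrees $d$ and $1$.*
2. *$K$ lies in a fibre $E_b\subset U$ and meets $T$ transversally, in $d$ points of $\Sigma_0\cap\Pi_b$.*
3. *$L$ meets $T$ transversally, in a single point $p'\in\Sigma_{r-2}$.*
4. *$(b,p')$ is a general point of $B\times\Sigma_{r-2}$.*

*Proof. Step 1: reducible fibres.* Take $b$ general and write $\Pi=\Pi_b$. Every plane cubic, respectively $(2,2)$ curve, in $\Pi\cap M$ whose section by $x_0=0$ is $\Sigma_0\cap\Pi$ equals $E_b$ for some $\gamma$. Choose a general such curve of the form $K\cup K'$, with smooth rational components meeting in two nodes $\nu_1,\nu_2$, and with $\deg K=d$.

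This curve misses the codimension-two subset $\{x_1=x_2=0\}\cup\{x_1x_2=G=0\}$ of $\Pi\cap M$. Indeed, each component moves with no base points outside $\Sigma_0\cap\Pi$. The one exception is the line in type $(2,4)$, which is a general line of $M$ through a general point of $\Sigma_0$, because $z$ is general. It follows that near $E_b$ the threefold $X_0$ is the total space of the family of fibres.

Also, $x_1/x_2$ takes different values at $\nu_1$ and $\nu_2$. This is clear when one component is a line. For two conics, $\nu_1\nu_2$ is a general line through the intersection point of two chords of $\Sigma_0\cap\Pi$. These chords are general secants of $\Sigma_0$, so they miss $\{x_1=x_2=0\}$.

Let $s_1,s_2$ be the smoothing parameters of the two nodes, as functions on $B$ near $b$. Add to $\gamma$ the term
$$\big(c_1(z_1-ux_1)+c_2(z_2-vx_2)\big)\gamma_1,$$
with $\gamma_1$ general of degree one less than $\gamma$. This does not change $E_b$. It adds to $ds_k$ a fixed nonzero multiple of $c_1x_1(\nu_k)\,du+c_2x_2(\nu_k)\,dv$. The coefficient of $c_1c_2$ in $ds_1\wedge ds_2$ is thus nonzero, and we may assume $ds_1\wedge ds_2\ne0$.

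Then $X_0$ is smooth along $E_b$. A section of $N_K$ maps under $d\pi$ to a constant vector killed by $ds_1$ and $ds_2$, so it vanishes. Moreover the reducible fibre persists under small changes of $(z,\gamma)$. Hence $K$ exists for general $(z,\gamma)$, and $b$ is general.

The same argument applies to the fibration $(z_1/x_{r-1},z_2/x_0)$, with $\Sigma_{r-2}$ in place of $\Sigma_0$. Taking degree 1 gives $L$.

*Step 2: for general $(z,\gamma)$, the line $L$ misses $\Pi$.* On $L$ we have $z_1\propto x_{r-1}$ and $z_2\propto x_0$. By Step 1, $x_j\ne0$ at the zero of $z_j$ on $L$, so these two zeros are not in $\Pi$. Neither is $p'$, where $x_1=0\ne z_1$. A point $o\in L\cap\Pi$ therefore has $x_1x_2\ne0$, and so lies on $E_b$.

The lines joining such a point $o$ to a point of $\Sigma_{r-2}$ depend on at most 3 parameters. In type $(2,4)$ those lying in $M$ depend on at most 2, since $\Sigma_1$ spans a hyperplane not containing $o$. Now vary $(z,\gamma)$, keeping their restrictions to $\Pi$ fixed. For a given line to be $L$, each $z_j$ must vanish at a prescribed point outside $\Pi$, and the restriction of $\gamma$ to the line is then determined. These are at least 4 conditions, or 3 in type $(2,4)$. This proves the claim.

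*Step 3: independence.* Fix a general $z$. Since $L\cap\Pi=\emptyset$, we can prescribe $\gamma$ on any line near $L$ without changing it on $\Pi$. By Step 1, every point of $\Sigma_{r-2}$ near $p'$ lies on a nearby line that is a fibre component for suitable $\gamma$. So $p'$ moves freely while $b$ stays fixed. ∎

Given $i$ and a small $t_i\ne0$, define
$$t_{j+1}=\phi_j(t_j),\qquad \ell_j=\psi_j^{-1}(t_j)\subset\Sigma_j\qquad(j\ge i).$$
We call $(\ell_j)$ a *chain* and the conics $\ell_j$ its *links*. Here and below, how small $t_i$ must be depends only on $T$ and $z$. By (1) we may assume $0<|t_{j+1}|\le|t_j|^{3/2}$.

Links on the same surface are disjoint. Links on different surfaces can meet only near a point $P_k$, and (1) shows that this happens exactly when they are consecutive. In that case $\ell_j$ is transverse to $\Sigma_{j+1}$. For a link in $U$, the sequence $0\to\mathcal O_{\mathbb P^1}\to N_{\ell_j}\to\mathcal O_{\mathbb P^1}(-2)\to0$ shows that $H^0(N_{\ell_j})$ is spanned by the motion $\partial_t$ in the pencil.

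**Proposition 8.** *For each $d\in\{1,2\}$ there is an $X_0$ as in §2, with curves $K,L$ as in Lemma 7 and two chains, such that*
$$K\cup\ell_0\cup\ell_1\cup\cdots\qquad\text{and}\qquad L\cup\ell'_{r-2}\cup\ell'_{r-1}\cup\cdots$$
*are disjoint, lie in $U$, and have only consecutive members meeting, each pair in one node.*

*Proof.* Choose $p\in K\cap\Sigma_0$. By Lemmas 6 and 7, the pencil coordinates of $p$, of $p'$, and of the second point of $K\cap\Sigma_0$ if $d=2$, vary independently. Take a very general triple $(\gamma,K,L)$ for which the first two are small, and start the chains there. The assertions about intersections then hold.

The links are close to $\Lambda$. So they avoid the singular points on the double curves of $T$, which form a finite set depending only on $z$ and disjoint from $\Lambda$. In the first two types we must also check that $a(\zeta)\ne0$ at each zero $\zeta$ of $z_1z_2$ on a link. Consider the first chain. If $\zeta\in\Pi_b$, then $a(\zeta)=0$ would give a singular point of $X_0$ on $E_b$. If $\zeta\notin\Pi_b$, we can change $a(\zeta)$ without changing $K$ or the chain, so $a(\zeta)\ne0$ for a very general triple. The second chain is treated in the same way. ∎

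Let $V_1\subset V$ consist of the deformations that replace the monomial $x_0x_1x_2$ (for $r=3$) or $x_1x_3$ (for $r=4$) by itself plus $\epsilon\Phi$, where
$$\Phi=x_1z_2l+z_1x_2l'\quad(r=3),\qquad\Phi=z_1l\quad(r=4),$$
with $l,l'$ linear. After substituting $z_1=ux_1$ and $z_2=vx_2$, the form $\Phi$ is divisible by $x_1x_2$, respectively $x_1$. Hence
$$\text{the general fibre }E\text{ lifts along every }F\in V_1.\tag{3}$$

**Lemma 9.** *Let $\ell_i,\dots,\ell_J$ be consecutive links of a chain in $U$. There is an $F\in V_1$ such that*
$$\sum_{j=i}^J\lambda_{\ell_j}(F)(\partial_t)\,\frac{dt_j}{dt_i}\ne0 .$$

*Proof.* Let $r=3$, and let $\ell=\psi_j^{-1}(t)$ be a link. The scheme $X_F$ contains $Y\cap\{x_0x_1x_2+\epsilon\Phi=0\}$. Inside it, $\ell$ has a meromorphic lifting whose $x_j$-component is $-\Phi/(x_{j-1}x_{j+1})$, with simple poles on the double curves of $T$ and no others. At those poles $X_0$ and $Y$ have the same tangent space, and $\Omega=\pm\Omega_Y/(z_1z_2)$, where $\Omega_Y$ generates $K_Y(2)$. Therefore
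$$\omega_j(t):=\lambda_\ell(F)(\partial_t)=\sum_{x_{j-1}x_{j+1}=0}\operatorname{Res}\frac{\Phi\,\theta_t}{x_{j-1}x_{j+1}z_1z_2},$$
where $\theta_t=\pm\Omega_Y(\partial_{x_j},\partial_t,\cdot)$ generates $K_\ell(H)$.

For $r=4$, let $x\in\{x_1,x_3\}$ and $x'\in\{x_0,x_2\}$ be the forms that do not vanish on $\Sigma_j$. Make the same computation in the section of $Y$ by the other one of $x_0,x_2$. It gives
$$\omega_j(t)=\sum_{x=0}\operatorname{Res}\frac{l\,\theta_t}{xx'}.\tag{4}$$
In both cases $\omega_j$ is holomorphic at $t=0$ and independent of $\gamma$.

For $r=3$, take $\Phi=x_1z_2l$ if $i\equiv0,2$ and $\Phi=z_1x_2l$ if $i\equiv1$. Then $\omega_i$ also has the form (4), with $x'=z_1$ or $z_2$. In all cases $x$ and $x'$ have no common zero on $C_i$, and one of them has two simple zeros. If $l$ vanishes at exactly one of these, the residue theorem gives $\omega_i(0)\ne0$. Since $dt_{j+1}/dt_j=O(t_j)$, the first term of the sum dominates the rest. ∎

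From now on we fix $d$, the threefold $X_0$, and the two chains.

## 4. Stars

Let $E$ be a general fibre of $\pi$, and let $S$ be a general quartic section of $X_0$ containing $E$. The ideal of $E$ is generated in degrees at most 3, so the quartics through $E$ embed the blow-up of $\mathbb P$ along $E$. Hence $S$ is a smooth complete intersection surface in $U$, with $K_S=4H$ and $H^1(\mathcal O_S)=0$.

**Lemma 10.** *There is an integer $\alpha\ge1$ such that, for general pairs $(E,S)$ and $(E',S')$, the line bundle*
$$\mathcal O_D\big(4H+\alpha(E'\cap D)-\alpha(E\cap D)\big)$$
*on the smooth curve $D=S\cap S'$ has no cohomology.*

*Proof.* This bundle has degree $g(D)-1$, and the condition is open. It suffices to show that the positive multiples of $\eta=[E'\cap D]-[E\cap D]$ are Zariski dense in the Jacobian for very general $S'$, since one of them then avoids the translated theta divisor. We show that the Jacobian is simple and $\eta$ is not torsion, by a classical argument (cf. [1] and [14, Ch. 3]).

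Let $\tilde S$ be the blow-up of $S$ at $E'\cap S$, with exceptional divisor $R$. The curves $D$ are the hyperplane sections of an embedding of $\tilde S$, and $\eta=(R-E)|_D$. Take a Lefschetz pencil of them. Since $b_1(\tilde S)=0$, the vanishing cycles span $H_1(D,\mathbb Q)$. They are conjugate up to sign, and the monodromy acts irreducibly. A subspace invariant under a subgroup of finite index is invariant under powers of the Picard–Lefschetz transformations, hence under the transformations themselves. So the very general Jacobian is simple.

No vanishing cycle is separating, so all members of the pencil are irreducible. If $\eta$ were torsion, a nonzero multiple of $R-E$ would pull back to a multiple of the fibre class on the total space of the pencil. It has degree zero on the exceptional sections, so it would be zero. This contradicts $(R-E)\cdot R<0$. ∎

Fix such an $\alpha$ and an integer $\beta\gg0$. A *block* is a triple $(E,S,\Gamma)$, where $\Gamma$ is a smooth member of the very ample system $|\beta H+\alpha E|$ on $S$. Blocks form an irreducible variety $\mathcal B$, of dimension $m\ge2$.

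**Lemma 11.** *A general block has the following properties.*

1. *Every section of $\mathcal O_\Gamma(4)$ is the restriction of a quartic.*
2. *$\Gamma$ lifts along $F$ if and only if $E$ does, and $H^0(N_\Gamma)$ is the tangent space to $\mathcal B$.*
3. *No nonzero section of $N_\Gamma$ is everywhere tangent to the fibres of $\pi$.*

*Proof.* (1) follows from $H^1(S,4H-\Gamma)=H^1(S,\Gamma)^*=0$.

(2) Suppose $\Gamma$ lifts. By (1), the lifting lies on a lifting of $S$. Then $\mathcal O_S(\alpha E)$ extends to this lifting, and so does $\mathcal O_S(E)$, because obstructions to extending line bundles are additive. Since $H^1(S,E)=H^1(S,4H-E)^*=0$, the curve $E$ lifts inside it. The converse is proved in the same way, using the projective normality of $E$ and $H^1(S,\Gamma)=0$.

For $F=0$, this shows that every section of $N_\Gamma$ comes from a deformation of the block. That deformation is unique, because $H^0(S,4H-\Gamma)=0$ and $E^2<0$.

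(3) The kernel $T_\pi$ of $d\pi$ is a line bundle on $U$. It is a subbundle of $T_U$ outside finitely many points of $S$, and it is tangent to $S$ only along a curve. So $T_\pi|_\Gamma$ is a subbundle of $N_\Gamma$ for general $\Gamma$. As $\beta\gg0$, it is enough to prove $H^0(S,T_\pi)=0$.

By the Euler sequence, a section of $T_\pi|_S$ is the restriction of a vector field on $\mathbb P$. This field is tangent to a general fibre $E'$ at the points of $E'\cap S$. Since $H^0(N_{E'/\mathbb P}(-4))=0$, it is tangent to $E'$ everywhere. An embedded elliptic curve has only finitely many projective automorphisms, so the field vanishes on $E'$, and hence on $X_0$. ∎

Take $k\ge2$ general blocks $(E_j,S_j,\Gamma_j)$, put $D_{ij}=S_i\cap S_j$, and define the *star*
$$\bar Z=\bigcup_j\Gamma_j\ \cup\ \bigcup_{i<j}D_{ij}.$$
By Bertini it is an embedded configuration. Its nodes are the points of $\Gamma_j\cap S_i$, and its triple points are the $64\delta\binom k3$ points of the sets $S_i\cap S_j\cap S_l$. The generality needed here and in the next lemma consists of finitely many open conditions, independent of $k$, each involving at most four blocks.

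Let $Z$ be obtained from $\bar Z$ by normalizing any set of triple points. It is connected.

**Lemma 12.** *Restriction gives $H^0(N_Z)\cong\bigoplus_jH^0(N_{\Gamma_j})$, and under this isomorphism $\lambda_Z=\sum_j\lambda_{\Gamma_j}$.*

*Proof.* Extend each $S_j$ to $X_F$ by keeping its quartic equation fixed. Given a meromorphic lifting of $Z$, let $\tau_j$ and $\rho_{ij}$ be the components normal to $S_j$ of the displacements of $\Gamma_j$ and $D_{ij}$. They are meromorphic sections of $\mathcal O(4)$, and the pair $(\rho_{ij},\rho_{ji})$ is the whole displacement of $D_{ij}$.

At a node in $\Gamma_j\cap S_i$ both branches lie in $S_j$. So, by §1:
$$\text{at a point of }\Gamma_j\cap S_i,\ \ \tau_j\text{ and }\rho_{ij}\text{ are regular and equal, and }s\ne0\text{ iff }\rho_{ji}\text{ has a pole.}\tag{5}$$
Triple points impose only regularity, whether normalized or not.

For a section of $N_Z$, each $\tau_j$ is regular, so it is the restriction of a quartic $f_j$. Then $\rho_{ij}-f_j$ is a section of $\mathcal O_{D_{ij}}(4H+\Gamma_i-\Gamma_j)$, and it vanishes by Lemma 10. Thus there are no poles, and the section is determined by its restrictions to the $\Gamma_j$. Conversely, any sections of the $N_{\Gamma_j}$ extend by putting $\rho_{ij}=f_j$.

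For the last assertion, lift each $D_{ij}$ as a complete intersection. Lift each $\Gamma_j$ meromorphically inside the extension of $S_j$, with poles away from the nodes. This is a meromorphic lifting of $Z$ with poles only on the $\Gamma_j$. ∎

A *pin* is a fibre $E$ with two ordered marked points of $E\cap\Sigma_0$. Its two *coordinates* are the values of $\psi_0$ at these points. Fix an irreducible family $\mathcal P$ of pins dominating $B$. By Lemma 6 it is generically étale over $\mathbb A^2$. So if a general pin is attached to the two conics through its marked points, the gaps at these points identify $H^0(N_E)$ with $\mathbb C^2$.

A *unit* is a block together with $m$ pins, meeting $\Gamma$ at points $p_1,\dots,p_m$. For general $p_a$, the gaps with the pins form a basis of $H^0(N_\Gamma)^*$, by Lemma 11(3). Let $\sigma_1,\dots,\sigma_m$ be the dual basis. Fix an irreducible family $\mathcal U$ of units in which the block and the $p_a$ are general. By Lemma 11(2), the coordinates of the pins make $\mathcal U$ generically étale over $\mathbb A^{2m}$. In a general unit, the $a$-th pin meets $\Gamma$ only at $p_a$ and is transverse to $S$ there.

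Fix a general $F\in V$. By (2) and Lemma 11(2), $\lambda_\Gamma(F)\ne0$ for a general block. The gap functionals trace out an irreducible nondegenerate curve in $\mathbb P(H^0(N_\Gamma)^*)$, and a general hyperplane is spanned by points of this curve. So, as the other points vary, $\sigma_a$ is a general element of the affine hyperplane $\mathrm{gap}_{p_a}=1$. Hence, for general $p_a$,
$$\lambda_\Gamma(F)(\sigma_a)\ \text{ is a nonconstant function of the points }p_{a'},\ a'\ne a.\tag{6}$$

In particular these numbers are nonzero for a general unit. So $\Gamma$ has a meromorphic lifting along $F$ with a simple pole at every $p_a$, directed along the pin, and no other pole. The polar parts are uniquely determined. The component of this lifting normal to $S$ is a section $\tau$ of $\mathcal O_\Gamma(4)$ with a simple pole at every $p_a$. It is well defined up to adding a quartic.

Given a second general block $\mathfrak b'=(E',S',\Gamma')$, put $D=S\cap S'$. By Lemma 10 there is a unique section $\rho(\mathfrak b')$ of $\mathcal O_D(4H+\Gamma')$ that agrees with $\tau$ on $\Gamma\cap D$. Adding a quartic to $\tau$ adds the same quartic to $\rho(\mathfrak b')$.

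**Lemma 13.** *For a general unit and general blocks $\mathfrak b',\mathfrak b''$:*

1. *$\rho(\mathfrak b')$ has a pole at every point of $\Gamma'\cap S$;*
2. *$\rho(\mathfrak b')\ne\rho(\mathfrak b'')$ at every point of $S\cap S'\cap S''$.*

*Proof.* (1) Suppose that $\rho(\mathfrak b')$ has no pole for general $\mathfrak b'$. Then it is the restriction of a quartic $f$. Let $f'$ be the equation of $S'$. The rational function $(\tau-f)/f'$ on $\Gamma$ has poles only at the $p_a$. Multiply it by a holomorphic 1-form vanishing at none of them. The residue theorem gives
$$\sum_a c_a/f'(p_a)=0,$$
with nonzero constants $c_a$ independent of $f'$. This is impossible, since a quartic through $E'$ can vanish at $p_1$ and at no other $p_a$.

So there is at least one pole. The variety of pairs $(\mathfrak b',p)$ with $p\in\Gamma'\cap S$ is irreducible, because $D$ is irreducible and $|\Gamma'|$ is free. Hence, for general $\mathfrak b'$, every such point is a pole.

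(2) The variety of triples $(\mathfrak b',\mathfrak b'',p)$ with $p\in S\cap S'\cap S''$ is likewise irreducible. If (2) failed, equality would hold identically on it. Fixing $\mathfrak b''$, we would find that the value of $\rho(\mathfrak b')$ at a general point of $D$ does not change when $\Gamma'$ moves on $S'$. But its poles move, by (1). ∎

## 5. General position along a chain

We need arbitrarily many general units whose coordinates are among the numbers $t_j$ of the first chain. Call a set of indices *$A$-spaced* if they are at least $A$ and differ pairwise by at least $A$.

Call a polynomial $Q(u_1,\dots,u_n,t)$ *admissible* if it remains nonzero after each of the substitutions
$$t=\text{constant},\qquad t=\phi(u_a),\qquad u_a=\phi(t),$$
where $\phi$ is the identity or a composite of consecutive $\phi_i$.

**Lemma 14.**

1. *A nonzero convergent power series $Q(u_1,\dots,u_n)$ does not vanish at $(t_{j_1},\dots,t_{j_n})$ when the indices are $A$-spaced and $A$ is large.*
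2. *If $Q$ is admissible and $A$ is large, then $Q(t_{j_1},\dots,t_{j_n},t_j)\ne0$ for all $A$-spaced $j_1,\dots,j_n$ and all $j\ge0$.*
3. *An irreducible polynomial involving at least two of the $u_a$ is admissible. If $n=2$, it remains admissible after $u_2$ is set equal to any constant outside a finite set.*

*Proof.* (1) We may assume $j_1<\dots<j_n$. We show by induction that $|Q|\ge|t_{j_n}|^{N}$ for some fixed $N$. Write $Q=u_n^l\big(Q_0(u_1,\dots,u_{n-1})+O(u_n)\big)$ with $Q_0\ne0$. For large $A$, the induction hypothesis and $|t_{j+1}|\le|t_j|^{3/2}$ give $|Q_0|\ge|t_{j_n}|^{1/2}$. So $N=l+1$ works.

(2) Apply (1) in $n+1$ variables, obtaining $A_0$. In the remaining cases, either $j<A_0$ or $j$ is within $A_0$ of some $j_a$. These cases are covered by finitely many of the substitutions above. Apply (1) to the resulting series.

(3) Regard $Q$ as a polynomial in the variables other than $u_a$ and $t$. Its coefficients are polynomials in $(u_a,t)$ with no common factor, so they have finitely many common zeros. This proves admissibility.

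For $n=2$, it also shows that only finitely many values of $u_2$ make some substitution $t=\text{constant}$ fail. Each $\phi$ likewise excludes finitely many values. Only finitely many $\phi$ need be considered, because a plane curve containing the graph of $\phi$ has degree at least the order of vanishing of $\phi$. ∎

**Proposition 15.** *There are an integer $A$ and a link $\ell'\subset\Sigma_0$ of the second chain with the following property. Consider any numbers of units and of further pins, and at most one special pin whose second marked point lies on $\ell'$. Assign distinct positive multiples $j$ of $rA$ to all the remaining coordinates. Then there exist units and pins with these coordinates $t_j$, such that:*

1. *they have all the properties of general units and pins found in §4;*
2. *the pins, the star, $K$, $L$, the first chain, and the second chain up to $\ell'$ meet only at the prescribed nodes.*

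*Proof.* Consider an intersection point of $T$ with a curve $\Gamma$, a curve $D$, or a pin, other than a marked point. Its pencil coordinate $t$ is an algebraic function of the coordinates $u_a$ of the objects involved. We claim that $t$ is not algebraic over any single $u_a$.

For pins this is Lemma 6. For $\Gamma$, note that $u_a$ is an algebraic function of the point $p\in\Gamma$ where the corresponding pin is attached. This is a general point of $U$, and a general $\Gamma$ through $p$ misses any given finite set of conics of $T$. For $D=S\cap S'$, a general $S$ through $p$ meets these conics in a finite set, which $S'$ avoids. This proves the claim.

By Lemma 14(3), the minimal polynomials of these finitely many functions $t$ are admissible. Choose $\ell'$ so that those belonging to a pin remain admissible when its second coordinate is that of $\ell'$. We also require that the pins with this second coordinate include an irreducible curve $\mathcal P_*$ whose general member is smooth, lies in $U$, misses $K$ and $L$, is transverse to $T$, and is étale over $\mathbb A^2$ as a point of $\mathcal P$. These requirements exclude finitely many links. Lemma 14(2) now rules out all unwanted intersections with the first chain.

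The other requirements define dense open subsets in finitely many products of at most four of $\mathcal U$, $\mathcal P$ and $\mathcal P_*$. Each product is dominant and generically finite over its affine space of coordinates. So it suffices that the coordinates avoid finitely many fixed hypersurfaces, and Lemma 14(1) ensures this. ∎

## 6. Conclusions

*Proof of Theorem 1(i).* Form a connected configuration $C$ from the following pieces, chosen by Proposition 15.

* The string $K\cup\ell_0\cup\dots\cup\ell_J$, where $J$ is any integer exceeding all the indices used.
* Either some pins alone, or $k$ units, consisting of their pins and a partial normalization $Z$ of their star. Each pin is attached to its two links.
* If $g$ is odd, the string $L\cup\dots\cup\ell'$ and the special pin joining it to the first chain.

*Rigidity.* Order the pieces as follows: $K$ and $L$, then the links in turn, then the pins, then $Z$. Each piece meets the earlier ones in exactly $h^0(N)$ nodes, namely $0$, $1$, $2$ and $km$ respectively. The gaps at these nodes are independent on the sections of its normal sheaf; for $Z$ this uses Lemma 12. So the gap map is block triangular and bijective. Lemma 4 gives $H^0(N_C)=0$.

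*Smoothing.* We check the remaining hypotheses of Lemma 3, using Lemma 4 at the new nodes.

1. Let $p$ be the node joining a link to its predecessor. Then $\sigma^p$ moves this link and the later ones, and the pins and $Z$ follow. For $F\in V_1$, the pins and $Z$ have $\lambda(F)=0$, by (3) and Lemmas 11 and 12. So $s_p(F)\ne0$ for some $F\in V_1$, by Lemma 9.

2. From now on use the general $F$ fixed in §4. At the node $p_a$ of a unit, $s_{p_a}(F)$ is a nonzero multiple of $\lambda_\Gamma(F)(\sigma_a)$, which is nonzero.

3. Let $p$ be a node between a pin $E$ and a link. Then $s_p(F)$ is a nonzero multiple of
$$\lambda_E(F)(\sigma)+c_E\,\lambda_\Gamma(F)(\sigma_a),$$
where $\sigma\ne0$, and neither $\sigma$ nor $c_E$ depends on the other pins. The second term is absent if the pin belongs to no unit. The first term is nonzero in general by (2). The second is either zero or nonconstant by (6). So the sum is nonzero for a general unit or pin. We include this among the open conditions in Proposition 15, choosing $F$ general for $\mathcal P_*$ as well.

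4. In the lifting of $C$, the section $\tau_j$ is the section $\tau$ of the $j$-th unit. By (5), $\rho_{ij}$ is the corresponding section $\rho$ for the $i$-th block. Lemma 13(1) shows that the nodes of $Z$ have nonzero smoothing parameters. The gaps at a triple point are differences $\rho_{ij}-\rho_{lj}$, and these are nonzero by Lemma 13(2).

Hence a general $X$ contains a smooth connected rigid curve with the degree and arithmetic genus of $C$.

*Degrees and genera.* Each ordinary pin adds 2 to the genus, and the second string with the special pin adds 1. Increasing $J$ by one adds 2 to the degree. Using $\lfloor g/2\rfloor$ pins and no star, with both values of $d$, we obtain every genus $g$ in all large degrees. After enlarging $c$, we may therefore assume that $g$ is large.

Now use $k$ units, with $k$ divisible by 4, and at first omit the second string. If all triple points are normalized, the genus $g_k$ is a fixed integral linear combination of $k$ and $\binom k2$. So it is even and $O(k^2)$. Each triple point that is not normalized adds 2. We thus obtain every even genus from $g_k$ to
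$$g_k^+=g_k+128\,\delta\binom k3=\tfrac{64}{3}\delta k^3+O(k^2).$$
For large $k$ the ranges for $k$ and $k+4$ overlap. The second string supplies the odd genera. Taking $k$ minimal, we reach any large $g$ with
$$k=\big(3g/(64\delta)\big)^{1/3}+O(1).$$

The indices used are at most $rA(2mk+1)$. So the least degree obtained is
$$16\,\delta\binom k2+O(k)=8\delta k^2+O(k)=(g/\kappa)^{2/3}+O(g^{1/3}).$$
All larger degrees of the same parity are obtained by increasing $J$. This parity is that of $d$ when $g$ is even, and that of $d+1+\deg E$ when $g$ is odd. The two values of $d$ therefore give all the required degrees. ∎

*Proof of Theorem 1(ii).* We may assume $g\ge1$. Let $k$ be the least degree of a form that vanishes on $C$ but not on $X$, and let $\mu\ge1$ be its order of vanishing along $C$ in $X$. It gives a nonzero section of $(\operatorname{Sym}^\mu N^*)(k)$.

If $\mu=1$, then $H^0(K_C(-k))=0$, because $N^*\otimes K_C\cong N$ has no sections. Suppose $\mu\ge2$. Having no cohomology, $N$ is semistable of slope $g-1$. Then $\operatorname{Sym}^\mu N^*$ is semistable as well, so $ke\ge\mu(g-1)\ge2g-2$. In both cases $h^1(\mathcal O_C(k))\le1$.

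By Riemann–Roch on $X$, where $c_2\cdot H>0$, and the minimality of $k$,
$$\frac{\delta(k-1)^3}{6}\le h^0(\mathcal O_X(k-1))\le h^0(\mathcal O_C(k-1))\le h^0(\mathcal O_C(k))-1\le ke+1-g .$$
Therefore
$$g\le e+1+\max_{s\ge0}\Big(se-\frac{\delta s^3}{6}\Big)=e+1+\kappa e^{3/2}.\qquad∎$$

*Proof of Corollary 2.* If $0\le g\le\kappa e^{3/2}-c'e$, then $(g/\kappa)^{2/3}\le e-\frac{2c'}{3\kappa}\sqrt e$ and $g^{1/3}+1\le(\kappa^{1/3}+1)\sqrt e$. So Theorem 1(i) applies when $c'$ is large enough. The second assertion follows from the first and Theorem 1(ii). ∎

**Remark 16.** The pairs $(e,g)$ left undecided satisfy $|g-\kappa e^{3/2}|=O(e)$. We do not know the exact boundary within this strip, or whether the genera in it have gaps for large $e$.
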